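\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\fix}{\mathrm{Fix}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the Lipschitz Bebutov--Kakutani theorem]
{A short proof of the Lipschitz Bebutov--Kakutani theorem for connected group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gutman, Huo and Ouyang showed that an action of a connected Lie group $G$ on a
compact metrizable space embeds into the shift on one-Lipschitz functions
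$G\to[0,1]$ exactly when its fixed point set embeds into $[0,1]$. We give a
short elementary proof, based on Lipschitz envelopes along orbits. It uses no
smoothing, no local sections and no earlier embedding theorem. The same proof
covers all connected locally compact metrizable groups, which answers a
question of those authors.
\end{abstract}

\maketitle

\section{Introduction}\label{section: introduction}

By a theorem of Bebutov \cite{Beb40} and Kakutani \cite{Kak68}, a flow on a
compact metrizable space can be realized inside the shift on continuous
functions $\R\to[0,1]$, provided that its fixed point set is homeomorphic to a
subset of an interval. Jaworski \cite{Jaw74} and Chen \cite{Che75} carried this
over to classes of groups that include all connected locally compact ones.
Gutman, Jin and Tsukamoto \cite{GJT19} proved that for flows one-Lipschitz
functions suffice, so that the universal space can be taken compact. Their
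refinement was extended to $\R^k$ by Gutman and Huo \cite{GH25} under a
hypothesis on stabilizers, to all $\R^k$-actions by Gutman, Huo and Tsukamoto
\cite{GHT25}, and to connected Lie groups by Gutman, Huo and Ouyang
\cite{GHO26}. Our aim is a simpler proof of this last result.

Let $G$ be a topological group with identity $e$ and a compatible
right-invariant metric $d$, and put $I=[0,1]$. We write $\lip_1(G,I)$ for the
set of functions $v\colon G\to I$ with $|v(g)-v(h)|\le d(g,h)$ for all
$g,h\in G$. It carries the compact-open topology and the shift action
$(gv)(h)=v(hg)$. A \textbf{$G$-action} $(X,G)$ is a continuous action of $G$ on
a compact metrizable space $X$, and $\fix(X,G)$ is the closed set of points
fixed by all of $G$. The following is \cite[Theorem 1.1]{GHO26}.

\begin{theorem}[Main theorem]\label{theorem: main}
Let $G$ be a connected Lie group with a compatible right-invariant metric. A
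$G$-action $(X,G)$ has an equivariant topological embedding into $\lip_1(G,I)$
if and only if $\fix(X,G)$ is homeomorphic to a subset of $I$.
\end{theorem}

The proof in \cite{GHO26}, the only earlier one we know of, has three stages.
It embeds $X$ into $C(G)$ by means of flow boxes and Baire category. It then
builds an injective smoothing operator, using the heat kernel, stochastic
completeness, elliptic regularity and Sobolev embedding. Finally it compares
$d$ with a Riemannian distance.

We make a single Baire category argument among the functions on $X$ that are
one-Lipschitz along orbits. To separate the points near a non-fixed point $x_0$
from those near another point $y_0$, start from a function with Lipschitz
constant less than $1$. Add a small, rapid oscillation near $x_0$, and pass to
the least one-Lipschitz majorant of the sum. Near $y_0$ nothing has changed, so
all slopes there are less than $1$. Near $x_0$ the sum oscillates too fast to
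agree with its majorant, and wherever the two differ the majorant has a slope
equal to $1$. This tells the two groups of points apart. The only tools are the
theorems of Tietze--Urysohn and Baire and the intermediate value theorem.

\begin{remark}
Several ingredients come from earlier work. The Baire category scheme and the
use of one-parameter subgroups are standard in this subject
\cite{Kak68,Jaw74,Che75}. Our function space, and the convex combination that
lowers the Lipschitz constant, are adapted from \cite[Section 3]{GJT19}.
Separating points by creating a large derivative is the idea of Kakutani's
proof \cite{Kak68}. It is noted in \cite[Remark 3.5]{GJT19}, without details,
that for $G=\R$ this idea can be adapted to one-Lipschitz functions. The
majorant is the classical Pasch--Hausdorff envelope, given by the formula of
McShane's extension theorem \cite{McS34}. A similar formula produces
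equivariant maps into spaces of Lipschitz functions in \cite{BZ20}, and is one
component of the Lipschitz filter of \cite[Section 2]{GHT25}. What we add is
Lemma~\ref{lemma: perturbation}, in which the envelope both restores the
Lipschitz bound and creates the large slope.
\end{remark}

The argument makes almost no use of the Lie structure, and so it also answers
\cite[Problem 1.3]{GHO26} affirmatively, even for metrics that are not proper.

\begin{theorem}\label{theorem: locally compact}
Theorem~\ref{theorem: main} holds for every connected locally compact group
with a compatible right-invariant metric.
\end{theorem}

This extension quotes two results on the structure of locally compact groups.
They are not used for Theorem~\ref{theorem: main}.

\section{Preliminaries}\label{section: preliminaries}

Fix a $G$-action $(X,G)$. We use only two properties of the metric group $G$:
\begin{itemize}
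\item[(A)] there is $r\in(0,1]$ such that the ball
$B=\{g\in G: d(g,e)\le r\}$ is compact;
\item[(B)] the one-parameter subgroups of $G$ generate a dense subgroup.
\end{itemize}
Property (A) is local compactness, and we fix such an $r$. In a connected Lie
group the one-parameter subgroups generate the whole group, because the image
of the exponential map is a neighborhood of $e$. So (B) holds as well.

\subsection{One-parameter subgroups}

\begin{lemma}\label{lemma: path}
Let $x_0\in X\setminus\fix(X,G)$ and $y_0\in X\setminus\{x_0\}$. There is a
continuous path $\gamma\colon I\to G$ with $\gamma(0)=e$,
$\gamma(1)x_0\ne x_0$ and $x_0\notin\gamma(I)y_0$.
\end{lemma}

\begin{proof}
The stabilizer of $x_0$ is a proper closed subgroup. By (B), some continuous
homomorphism $\alpha\colon\R\to G$ has $\alpha(1)x_0\neq x_0$. Then
$\alpha(1/n)x_0\ne x_0$ for every integer $n\ge1$. Since $y_0\neq x_0$, the
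path $\gamma(t)=\alpha(t/n)$ works for large $n$.
\end{proof}

\subsection{Lipschitz functions along orbits}

Put $|g|=d(g,e)$. Right invariance gives $d(g,h)=|gh^{-1}|$ and
$|gh|\le|g|+|h|$. For a continuous function $f\colon X\to\R$ set
\[
 J_f(x)(g)=f(gx)\qquad(x\in X,\ g\in G).
\]
The map $J_f$ is equivariant, and it is continuous for the compact-open
topology. We call $f$ \textbf{$L$-Lipschitz along orbits} if
\[
 f(gx)\le f(x)+L|g|\qquad(x\in X,\ g\in G).
\]
Equivalently, $|f(gx)-f(hx)|\le L\,d(g,h)$ for all $x,g,h$. So if $L=1$ and
$f(X)\subset I$, then $J_f$ maps $X$ into $\lip_1(G,I)$.

\begin{lemma}\label{lemma: envelope}
For a continuous function $u\colon X\to[0,r]$, the \textbf{envelope}
\[
 u^*(x)=\max_{g\in G}\bigl(u(gx)-|g|\bigr)
\]
is a well-defined continuous function $X\to[0,r]$, and it is $1$-Lipschitz
along orbits. Moreover $u^*\ge u$, with equality on $\fix(X,G)$.
\end{lemma}

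\begin{proof}
The quantity $u(gx)-|g|$ is at most $r$, equals $u(x)\ge0$ at $g=e$, and is
negative for $g\notin B$. Thus we are maximizing a jointly continuous function
over the compact set $B$. Hence the maximum is attained, $u^*$ is continuous,
and $u\le u^*\le r$. At a fixed point the maximum is attained at $e$. Finally,
if $g$ attains the maximum at $hx$, then
\[
 u^*(hx)=u(ghx)-|g|\le u(ghx)-|gh|+|h|\le u^*(x)+|h|.\qedhere
\]
\end{proof}

\section{A perturbation lemma}\label{section: perturbation}

\begin{lemma}\label{lemma: perturbation}
Let $x_0\in X\setminus\fix(X,G)$ and $y_0\in X\setminus\{x_0\}$. Then
$(x_0,y_0)$ has a compact neighborhood $K\subset X\times X$ with the following
property. Let $0<\eps<1$, and let $f\colon X\to[0,(1-\eps)r]$ be continuous and
$(1-\eps)$-Lipschitz along orbits. Then there is a continuous function
$F\colon X\to[0,r]$, $1$-Lipschitz along orbits, such that
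\begin{enumerate}
\item $\|F-f\|_\infty\le\eps$, and $F=f$ on $\fix(X,G)$;
\item $J_F(x)\ne J_F(y)$ for all $(x,y)\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Choice of $K$.}
Take $\gamma$ from Lemma~\ref{lemma: path}. The closed set
\[
 \fix(X,G)\cup\{\gamma(1)x_0\}\cup\gamma(I)y_0
\]
does not contain $x_0$. Choose a continuous $\psi\colon X\to I$ that equals $0$
on a neighborhood of this set and $1$ on a neighborhood of $x_0$. By continuity
of the action and compactness of $I$, there are $\delta\in(0,r]$ and a compact
neighborhood $K$ of $(x_0,y_0)$ such that every $(x,y)\in K$ satisfies
\begin{gather}
 \psi(x)=1,\qquad \psi(\gamma(1)x)=0,\label{eq: x}\\
 \psi(g\gamma(t)y)=0\qquad(t\in I,\ |g|\le2\delta).\label{eq: y}
\end{gather}

\smallskip
\emph{Construction of $F$.}
Given $\eps$ and $f$, choose an integer $m\ge1$ such that
\begin{equation}\label{eq: m}
 d(\gamma(s),\gamma(t))<\eps\delta/2\qquad(s,t\in I,\ |s-t|\le1/m),
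\end{equation}
and define
\[
 \varphi=\eps\delta\sin^2(\pi m\psi),\qquad u=f+\varphi,\qquad F=u^*.
\]
Since $0\le u\le r$, Lemma~\ref{lemma: envelope} shows that
$F\colon X\to[0,r]$ is continuous and $1$-Lipschitz along orbits.

\smallskip
\emph{Proof of \textup{(1)}.}
For each $z\in X$ choose $g_z\in G$ with $F(z)=u(g_zz)-|g_z|$. The Lipschitz
bound on $f$ gives
\[
 0\le F(z)-f(z)\le\varphi(g_zz)-\eps|g_z|.
\]
As $\varphi\le\eps\delta$, we get $\|F-f\|_\infty\le\eps\delta\le\eps$ and
$|g_z|\le\delta$. The same inequality then shows that $F(z)=f(z)$ whenever
$\psi(gz)=0$ for all $|g|\le\delta$. This applies to the fixed points, which
proves (1). By \eqref{eq: y} it also gives, for $(x,y)\in K$,
\begin{equation}\label{eq: unchanged}
 F(g\gamma(t)y)=f(g\gamma(t)y)\qquad(t\in I,\ |g|\le\delta).
\end{equation}

\smallskip
\emph{Proof of \textup{(2)}.}
Suppose that $J_F(x)=J_F(y)$ for some $(x,y)\in K$. Fix $t\in I$ and put
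$z=\gamma(t)x$ and $w=\gamma(t)y$. By \eqref{eq: unchanged} we have
$F(gz)=F(gw)=f(gw)$ for all $|g|\le\delta$, in particular for $g=e$ and
$g=g_z$. Therefore
\begin{align*}
 |g_z|=u(g_zz)-F(z)&\le F(g_zz)-F(z)\\
 &=f(g_zw)-f(w)\le(1-\eps)|g_z|.
\end{align*}
This forces $g_z=e$, so $u(z)=F(z)=f(w)$. We have shown that
\begin{equation}\label{eq: identity}
 \varphi(\gamma(t)x)=f(\gamma(t)y)-f(\gamma(t)x)\qquad(t\in I).
\end{equation}

Cut $I$ into $m$ closed intervals of length $1/m$. By \eqref{eq: x}, the
function $t\mapsto\psi(\gamma(t)x)$ drops by at least $1/m$ across one of them.
On that interval it runs through a full period of $\sin^2(\pi m\,\cdot)$, by
the intermediate value theorem. So the left side of \eqref{eq: identity} takes
both values $0$ and $\eps\delta$ there. But by \eqref{eq: m}, the values of the
right side at any two points $s,t$ of that interval differ by at most
$2\,d(\gamma(s),\gamma(t))<\eps\delta$. This is a contradiction.
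\end{proof}

\section{Proof of the main theorem}\label{section: proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
An equivariant embedding sends fixed points to constant functions, and these
form a copy of $I$. This proves necessity.

Conversely, suppose that $\fix(X,G)$ embeds into $I$. By rescaling and Tietze's
theorem, there is a continuous $q\colon X\to[0,r]$ that is injective on
$\fix(X,G)$. Let $\CC$ be the set of continuous functions $X\to[0,r]$ that are
$1$-Lipschitz along orbits and equal $q/2$ on $\fix(X,G)$. It is complete in
the uniform metric, and it contains $q^*/2$. For compact $K\subset X\times X$
put
\[
 \OO(K)=\{f\in\CC: J_f(x)\ne J_f(y)\text{ for all }(x,y)\in K\}.
\]
This set is open in $\CC$. Indeed, if $f_n\to f$ and
$J_{f_n}(x_n)=J_{f_n}(y_n)$ with $(x_n,y_n)\in K$, then $J_f(x)=J_f(y)$ at any
subsequential limit $(x,y)\in K$ of these pairs.

If $K$ is a neighborhood given by Lemma~\ref{lemma: perturbation}, then
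$\OO(K)$ is also dense. To see this, let $f\in\CC$ and $0<\eps<1/2$. The
function
\[
 f_\eps=(1-2\eps)f+\eps q^*
\]
takes values in $[0,(1-\eps)r]$, is $(1-\eps)$-Lipschitz along orbits, equals
$q/2$ on $\fix(X,G)$, and satisfies $\|f_\eps-f\|_\infty\le2\eps$. The lemma,
applied to $f_\eps$, yields $F\in\OO(K)$ with $\|F-f\|_\infty\le3\eps$.

Since $X\times X$ is second countable, countably many such neighborhoods
$K_1,K_2,\dots$ cover the set $\{(x,y): x\notin\fix(X,G),\ y\ne x\}$. By
Baire's theorem, some $f\in\CC$ lies in every $\OO(K_n)$. Then $J_f$ separates
any two distinct points of which at least one is not fixed. It separates
distinct fixed points too, since $J_f(x)(e)=q(x)/2$ on $\fix(X,G)$. Thus
$J_f\colon X\to\lip_1(G,I)$ is an equivariant continuous injection of a compact
space into a Hausdorff space, and hence an equivariant embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: locally compact}]
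The proof above used only (A) and (B), so it remains to recall why (B) holds
for a connected locally compact group $G$. By Yamabe's theorem \cite{Yam53},
every neighborhood $U$ of $e$ contains a closed normal subgroup $N$ such that
$G/N$ is a Lie group. By the one-parameter subgroup lifting lemma
\cite{HM07,Glo07}, every continuous homomorphism $\R\to G/N$ lifts to a
continuous homomorphism $\R\to G$. So the subgroup $H$ generated by the
one-parameter subgroups of $G$ maps onto the connected Lie group $G/N$. Hence
$G=HN=HU$ for every $U$, which means that $H$ is dense.
\end{proof}

\begin{thebibliography}{GHO26}

\bibitem[BZ20]{BZ20}
G.~Basso and A.~Zucker,
\emph{Topological dynamics beyond Polish groups},
arXiv:2008.08471.

\bibitem[Beb40]{Beb40}
M.~V. Bebutov,
\emph{On dynamical systems in the space of continuous functions},
Byull. Moskov. Gos. Univ. Mat. \textbf{2} (1940), no.~5, 1--52.

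\bibitem[Che75]{Che75}
S.~S. Chen,
\emph{Linearization of homeomorphism groups},
Proc. Amer. Math. Soc. \textbf{52} (1975), 447--450.

\bibitem[Gl\"o07]{Glo07}
H.~Gl\"ockner,
\emph{Simplified proofs for the pro-Lie group theorem and the one-parameter
subgroup lifting lemma},
J. Lie Theory \textbf{17} (2007), 899--902.

\bibitem[GH25]{GH25}
Y.~Gutman and Q.~Huo,
\emph{On the representation of measurable and continuous dynamical systems by
Lipschitz functions},
arXiv:2505.14653.

\bibitem[GHO26]{GHO26}
Y.~Gutman, Q.~Huo and K.~Ouyang,
\emph{A Lipschitz refinement of the Bebutov--Kakutani dynamical embedding
theorem for connected Lie group actions},
arXiv:2610.13091.

\bibitem[GHT25]{GHT25}
Y.~Gutman, Q.~Huo and M.~Tsukamoto,
\emph{A Lipschitz refinement of the multidimensional Bebutov--Kakutani
dynamical embedding theorem},
arXiv:2510.08706.

\bibitem[GJT19]{GJT19}
Y.~Gutman, L.~Jin and M.~Tsukamoto,
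\emph{A Lipschitz refinement of the Bebutov--Kakutani dynamical embedding
theorem},
J. Dynam. Differential Equations \textbf{31} (2019); arXiv:1809.02039.

\bibitem[HM07]{HM07}
K.~H. Hofmann and S.~A. Morris,
\emph{The Lie theory of connected pro-Lie groups},
European Mathematical Society, Z\"urich, 2007.

\bibitem[Jaw74]{Jaw74}
A.~Jaworski,
\emph{The Kakutani--Beboutov theorem for groups},
Ph.D. thesis, University of Maryland, 1974.

\bibitem[Kak68]{Kak68}
S.~Kakutani,
\emph{A proof of Beboutov's theorem},
J. Differential Equations \textbf{4} (1968), 194--201.

\bibitem[McS34]{McS34}
E.~J. McShane,
\emph{Extension of range of functions},
Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem[Yam53]{Yam53}
H.~Yamabe,
\emph{A generalization of a theorem of Gleason},
Ann. of Math. (2) \textbf{58} (1953), 351--365.

\end{thebibliography}

\end{document}
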